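\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Conjecture}{Conjecture}

\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\epsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}

\title{On the computational cost of robustness to adversarial corruption\\ and to heavy tails in the Mahalanobis norm}
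\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Stahel-Donoho median of means estimates a mean vector in $\bR^d$, in the Mahalanobis norm of the unknown covariance, from heavy-tailed and adversarially corrupted data. No efficient way to compute it is known. We study how much time such a guarantee requires when the inliers only have two moments and satisfy a small-ball condition. Let $\eps=(|\cO|+u)/N$, where $|\cO|$ of the $N$ data are outliers and $e^{-u}$ is the failure probability. We construct an affine equivariant estimator from one linear program and one semidefinite program. It runs in polynomial time and has an error of order $\sqrt{d/N}+\sqrt{\eps}+\eps\sqrt d$ as soon as $N\gtrsim d$ and $\eps\lesssim d^{-1/2}$, whereas affine equivariant $M$-estimators break down at $1/d$. For larger $\eps$, we obtain a bounded error in time $\exp(O(\eps^2d\log(1/\eps)))$, to be compared with $\exp(\eps d)$ for subsampling. The linear program also gives a constant factor approximation of the Stahel-Donoho outlyingness function. Conversely, we show by a reduction that the threshold $d^{-1/2}$ and the exponent $\eps^2d$ are optimal up to factors $d^{o(1)}$ under the planted sparse vector conjecture. This holds for every polynomial sample size, and also when there is no adversary.
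\end{abstract}

\section{Introduction}
\label{sec:intro}

Robust estimation of a mean vector in the Euclidean norm is now well understood, both statistically and computationally. Two moments are enough to match the Gaussian rate \cite{LM}, and this can be done in polynomial time \cite{Hopkins}, even if an adversary rewrites a constant fraction of the data \cite{DL22,DKP}. These guarantees are set by the direction of largest variance. Classical robust statistics asks for more: the estimator should be affine equivariant, and its error should be small in the Mahalanobis norm $\norm{\Sigma^{-1/2}\cdot}_2$ of the unknown covariance matrix $\Sigma$. We study this problem in the usual model.

\begin{Assumption}\label{ass:model}
The random vectors $\tilde X_1,\ldots,\tilde X_N$ in $\bR^d$ are independent, with common mean $\mu$ and common invertible covariance matrix $\Sigma$. An adversary looks at them and replaces those indexed by a set $\cO$ of its choice by arbitrary vectors. We observe the result $X_1,\ldots,X_N$. We write $|\cO|$ for the number of replacements allowed.
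\end{Assumption}

Let $K$ divide $N$, split $[N]$ into $K$ blocks $B_1,\ldots,B_K$ of equal size and let $\bar X_k$ be the mean of the $X_i$'s over $B_k$. Depersin and Lecu\'e \cite{DL} applied the outlyingness of Stahel \cite{Stahel} and Donoho \cite{Donoho} to these block means:
\begin{equation*}
SDO_K(\nu)=\sup_{v\neq0}\frac{|\inr{\nu,v}-\Med(\inr{\bar X_k,v})|}{\Med(|\inr{\bar X_k,v}-\Med(\inr{\bar X_k,v})|)}.
\end{equation*}
Under a condition on the quartiles of the projected block means, and for $K\gtrsim d+|\cO|$, they proved that a minimizer of $SDO_K$ has a Mahalanobis error of order $\sqrt{K/N}$ with probability at least $1-2\exp(-cK)$. The best choice of $K$ for a confidence $1-e^{-u}$ gives the optimal rate
\begin{equation}\label{eq:rate}
\sqrt{\frac dN}+\sqrt{\frac{|\cO|+u}{N}}.
\end{equation}
Some condition of this type is needed. Chen and Cherapanamjeri \cite{CC} showed that with two moments alone the second term in \eqref{eq:rate} must be multiplied by about $\sqrt d$, and that no estimator withstands a fraction $1/(d+1)$ of outliers. We use the following small-ball condition.

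\begin{Assumption}\label{ass:sb}
There is $\kappa\in(0,1]$ such that for all $k\in[K]$ and all $v\in\bR^d$,
\begin{equation*}
\bE\Big|\frac1{\sqrt{N/K}}\sum_{i\in B_k}\inr{\tilde X_i-\mu,v}\Big|\geq\kappa\norm{\Sigma^{1/2}v}_2.
\end{equation*}
\end{Assumption}

For identically distributed data it follows from the quartile condition of \cite[Assumption~3]{DL}. If it holds for $K=N$, then it holds for every $K$ with $\kappa/3$ in place of $\kappa$. Both facts are checked in Section~\ref{sec:proofs}. It does not require any moment beyond the second.

The difficulty with the Stahel-Donoho approach has always been computation. Exact algorithms take time exponential in $d$. Stahel's subsampling scheme draws subsets of $d$ points until one of them is free of outliers, which takes about $e^{\eps d}$ draws for a fraction $\eps$ of outliers. The classical affine equivariant estimators that are easy to compute, such as $M$-estimators and rules that reject apparent outliers, break down at a fraction of order $1/d$ \cite{Maronna,DG}. Donoho and Gasko \cite{DG} called for a computational breakthrough in 1992. Depersin and Lecu\'e leave open both the approximation of $SDO_K$ and the construction of an efficient estimator with the same guarantees.

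The efficient estimators found since then need stronger assumptions. Those based on sums of squares \cite{KSS} require a certificate for a moment of order at least four. Such certificates exist for subgaussian \cite{DHPT1} and for log-concave \cite{Storozhenko} distributions. For subgaussian data, \cite{DHPT2} brings the sample size down to about $\eps^2d^{2+\gamma}+d^{1+\gamma}$ for any fixed $\gamma>0$. The same paper gives a low-degree lower bound for $N\ll\eps^2d^2$, which says nothing about larger samples. Closest to our work, Hopkins and Tiegel \cite{HT} obtain the Mahalanobis error $d^{1/4-1/(2q)}\eps^{1-1/q}$ from $d^{O(q)}$ data under an $L_q$--$L_2$ norm equivalence, for even $q\geq4$. The fraction $d^{-1/2}$ already appears in their bounds, and their dependence on $\eps$ is better than ours when their assumption holds. None of these methods applies with two moments, and none works with $O(d)$ data. To our knowledge, no polynomial-time estimator was known to go beyond the fraction $1/d$ in the setting of \cite{DL}.

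Our aim is to find the running time that this setting requires. Take $K=N\gtrsim d$ for simplicity and let $\eps=(|\cO|+u)/N$. For every $\ell\in[d]$ we construct an affine equivariant estimator that is computed in time $(Cd/\ell)^{O(\ell)}$, up to polynomial factors, and whose error is at most of order
\begin{equation*}
\sqrt{\frac dN}+\sqrt\eps+\eps\sqrt{\frac d\ell}\qquad\mbox{as long as}\qquad\eps\lesssim\sqrt{\frac\ell d}.
\end{equation*}
So polynomial time is enough up to $\eps\asymp d^{-1/2}$, and beyond this point the exponent of the running time is $\eps^2d$, up to a logarithm. We then show that an estimator with a bounded error, or even an error of $2^d$, can be used to detect a vector of sparsity $\eps$ planted in a random subspace. That problem is conjectured to have this very threshold and this very exponent. The upper bounds are unconditional, and the lower bounds rest on the conjecture.

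The construction replaces the median absolute deviation by a weighted mean absolute deviation, which is the support function of a symmetrized lift zonoid \cite{KM}. The main observation is that self-consistent Stahel-Donoho weights for this scale can be found by a single linear program. The gain of $\ell_1$ over $\ell_2$ behind the threshold $d^{-1/2}$ was used in \cite{SWW,DH} to find a sparse vector in a random subspace, and self-consistent outlier removal in $\ell_2$ was studied in \cite{DV}. Enumerating $\ell$-tuples to obtain the exponent $\eps^2d$ comes from sparse PCA \cite{DKWB,Novikov}. Those sparse recovery algorithms are analyzed for Gaussian or similar noise, whereas our inliers are arbitrary within Assumption~\ref{ass:sb}.

Section~\ref{sec:poly} describes the polynomial-time estimator. Section~\ref{sec:subexp} treats general $\ell$ and gives the isomorphic property on which the analysis rests. Section~\ref{sec:lower} contains the lower bounds. Open questions are collected in Section~\ref{sec:conclusion} and proofs in Section~\ref{sec:proofs}.

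\paragraph{Notations.} We set $D=d+1$ and $[n]=\{1,\ldots,n\}$. We write $\norm{\cdot}_{op}$ for the operator norm, $\preceq$ for the order on symmetric matrices and $x_+=\max(x,0)$. The letter $C$ stands for absolute constants and $C_\kappa$ for constants that depend only on $\kappa$.

\section{The polynomial-time case}
\label{sec:poly}

We lift the block means to $Z_k=(1,\bar X_k)\in\bR^D$. To weights $w\in[0,1]^K$ we associate a zonotope and its support function:
\begin{equation*}
\cZ(w)=\Big\{\frac1K\sum_{k=1}^Kc_kZ_k:\ |c_k|\leq w_k\Big\},\qquad h_w(\theta)=\frac1K\sum_{k=1}^Kw_k|\inr{Z_k,\theta}|.
\end{equation*}
For $\theta=(-b,v)$, this is a weighted mean absolute deviation of the projections $\inr{\bar X_k,v}$ around $b$. The corresponding outlyingness of $\nu\in\bR^d$ is
\begin{equation*}
O_w(\nu)=\sup_{v,b}\frac{|\inr{\nu,v}-b|}{h_w(-b,v)}=\inf\{t\geq0:(1,\nu)\in t\cZ(w)\},
\end{equation*}
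and it is the value of a linear program. It is not robust for constant weights, so everything depends on the choice of $w$. Let $R=\lceil10^7\kappa^{-3}\rceil$ (we have not tried to optimize constants), let $\tau=\lceil R\sqrt D\rceil$ and take
\begin{equation}\label{eq:LP1}
\hat w\in\argmax\Big(\sum_{k=1}^Kw_k:\ w\in[0,1]^K,\ 2w_kZ_k\in\tau\cZ(w)\mbox{ for all }k\in[K]\Big).
\end{equation}
The constraints are jointly linear in $w$ and in the coefficients that express each $w_kZ_k$ as a point of the zonotope. So \eqref{eq:LP1} is a linear program with $O(K^2)$ variables. Increasing a weight only enlarges $\cZ(w)$, hence a solution satisfies $\hat w_k=\min(1,\tau/(2O_{\hat w}(\bar X_k)))$. These are Stahel-Donoho weights of Huber type, for an outlyingness computed from the weights themselves.

The threshold can be read off this program. A typical inlier has an outlyingness of order $\sqrt d$, so the inliers keep most of their weight. On the other hand, each block contributes at most a fraction $\tau/(2K)$ of $h_{\hat w}(\theta)$, in every direction $\theta$. Therefore $K/\tau$ corrupted blocks can at most double the scale. The same argument with squares only allows $K/d$ corrupted blocks.

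The weighted mean with weights $\hat w$ already has an error of order $\sqrt{K/N}$. To get a sharper rate we compute a second set of weights. Let $\hat S=K^{-1}\sum_k\hat w_k^2Z_kZ_k^\top$ and let $\hat p$ be a feasible point of the semidefinite program
\begin{equation}\label{eq:SDP}
\max\Big(\sum_{k=1}^Kp_k:\ p\in[0,1]^K,\ \frac1K\sum_{k=1}^Kp_kZ_kZ_k^\top\preceq R\hat S\Big)
\end{equation}
whose value is within $1$ of the maximum. Our estimator is
\begin{equation}\label{eq:estimator}
\hat\mu_{K,1}=\frac{\sum_k\hat p_k\bar X_k}{\sum_k\hat p_k},
\end{equation}
or the empirical mean if $\hat S$ is singular or $\hat p=0$. When $\hat S$ is invertible and the data are rational, the feasible set of \eqref{eq:SDP} contains a cube whose side has polynomial bit length, so $\hat p$ is found in polynomial time by the ellipsoid method \cite{GLS}. An invertible affine map of the data leaves both feasible sets unchanged. Running the solvers on the reduced row echelon form of the matrix $(Z_1,\ldots,Z_K)$ therefore makes $\hat\mu_{K,1}$ exactly affine equivariant.

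\begin{Theorem}\label{thm:poly}
There are constants $c_0,c_1$ depending only on $\kappa$ such that the following holds. Grant Assumptions~\ref{ass:model} and~\ref{ass:sb} with $K\geq c_0d$. Let $u\geq1$ be such that $|\cO|+u\leq K/(c_0\sqrt d)$. With probability at least $1-e^{-u}$,
\begin{equation*}
\norm{\Sigma^{-1/2}(\hat\mu_{K,1}-\mu)}_2\leq c_1\left(\sqrt{\frac dN}+\sqrt{\frac{|\cO|+u}N}+(|\cO|+u)\sqrt{\frac d{KN}}\right).
\end{equation*}
\end{Theorem}

The right-hand side is always $O(\sqrt{K/N})$, which is the bound of \cite[Theorem~2]{DL} for the Stahel-Donoho median of means. It is of the optimal order \eqref{eq:rate} when $|\cO|+u\lesssim\max(\sqrt K,K/d)$. For $K\asymp d$ this covers the whole range of the theorem: with $O(d)$ data one tolerates a number of outliers of order $\sqrt d$, where $M$-estimators tolerate a bounded number. The estimator depends on $K$ and on a lower bound on $\kappa$, but not on $u$ or $|\cO|$. When the individual data satisfy the small-ball condition, the best choice is $K=N$.

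\section{The subexponential case}
\label{sec:subexp}

Beyond the fraction $d^{-1/2}$, outliers may distort the scale even though none of them looks unusual. A suitable combination of $\ell$ outliers still stands out, and we now bound the outlyingness of such combinations.

Split $[K]$ into $q=\lfloor K/D\rfloor$ fixed groups $G_1,\ldots,G_q$ whose sizes lie between $D$ and $2D$. For $\ell\in[d]$, let $\cA_\ell$ be the set of vectors $a\in\mathbb Z^K$ with $\norm a_2^2\leq4\ell$ that are supported on at most $\ell$ indices of a single group. Let $\tau_\ell=\lceil R\sqrt{\ell D}\rceil$ and
\begin{equation}\label{eq:LP}
\hat w\in\argmax\Big(\sum_{k=1}^Kw_k:\ w\in[0,1]^K,\ \sum_{k=1}^Ka_kw_kZ_k\in\tau_\ell\cZ(w)\mbox{ for all }a\in\cA_\ell\Big).
\end{equation}
For $\ell=1$ this is \eqref{eq:LP1}. We define $\hat\mu_{K,\ell}$ from $\hat w$ by \eqref{eq:SDP} and \eqref{eq:estimator} as before. Every $a\in\cA_\ell$ has $\norm a_1\leq2\ell$, so that
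\begin{equation*}
|\cA_\ell|\leq q\binom{2D}\ell2^\ell\binom{3\ell}\ell\leq K\Big(\frac{100D}\ell\Big)^\ell.
\end{equation*}
Hence $\hat\mu_{K,\ell}$ is computed in time $(100D/\ell)^{O(\ell)}$ times a polynomial in the size of the input.

\subsection{An isomorphic property of $h_{\hat w}$ and $O_{\hat w}$}

The analysis in \cite{DL} rests on the equivalence between the median absolute deviation of the block means and $\sqrt{K/N}\norm{\Sigma^{1/2}\cdot}_2$. Our computable scale has the same property.

\begin{Proposition}\label{prop:iso}
There is a constant $c_0$ depending only on $\kappa$ such that the following holds. Grant Assumptions~\ref{ass:model} and~\ref{ass:sb} with $K\geq c_0d$. Let $\ell\in[d]$ and $u\geq1$ be such that
\begin{equation}\label{eq:cond}
|\cO|+u\leq\frac K{c_0}\sqrt{\frac\ell d}.
\end{equation}
With probability at least $1-e^{-u}$, every solution of \eqref{eq:LP} satisfies $\sum_k\hat w_k\geq K/2$ and, for all $(b,v)\neq0$ and all $\nu\in\bR^d$,
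\begin{equation*}
\frac\kappa{12}\leq\frac{h_{\hat w}(-b,v)}{\big((\inr{\mu,v}-b)^2+\frac KN\norm{\Sigma^{1/2}v}_2^2\big)^{1/2}}\leq160,
\qquad
\frac1{160}\leq\frac{O_{\hat w}(\nu)}{\big(1+\frac NK\norm{\Sigma^{-1/2}(\nu-\mu)}_2^2\big)^{1/2}}\leq\frac{12}\kappa.
\end{equation*}
\end{Proposition}

By \cite[Proposition~3]{DL}, under the assumptions of that paper and with probability at least $1-2\exp(-cK)$, the last denominator is of the same order as $1+SDO_K(\nu)$, uniformly in $\nu$. On the intersection of the two events, $O_{\hat w}$ is therefore a constant factor approximation of $1+SDO_K$ on all of $\bR^d$, and it is evaluated by linear programming. Likewise, the gauge of $(0,x)$ in $\cZ(\hat w)$ is equivalent to $\sqrt{N/K}\norm{\Sigma^{-1/2}x}_2$. Our error bounds thus yield computable confidence regions that have the shape of the unknown ellipsoid up to a constant dilation. Finally, taking $b=\inr{\mu,v}$ shows that the mean with weights $\hat w$ has an error of at most $320\sqrt{K/N}$.

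\subsection{The general statistical bound}

Theorem~\ref{thm:poly} is the case $\ell=1$ of our main result.

\begin{Theorem}\label{thm:main}
There are constants $c_0,c_1$ depending only on $\kappa$ such that the following holds. Grant Assumptions~\ref{ass:model} and~\ref{ass:sb} with $K\geq c_0d$, and let $\ell\in[d]$ and $u\geq1$ satisfy \eqref{eq:cond}. With probability at least $1-e^{-u}$,
\begin{equation*}
\norm{\Sigma^{-1/2}(\hat\mu_{K,\ell}-\mu)}_2\leq c_1\left(\sqrt{\frac dN}+\sqrt{\frac{|\cO|+u}N}+(|\cO|+u)\sqrt{\frac d{\ell KN}}\right).
\end{equation*}
\end{Theorem}

Let $\eps=(|\cO|+u)/K\leq1/c_0$. The choice $\ell=\lceil c_0^2\eps^2d\rceil$ gives an error $O(\sqrt{K/N})$ in time $\exp(C_\kappa\eps^2d\log(1/\eps))$, up to polynomial factors. For $K\asymp d$ this error is optimal. For $\eps=d^{-1/4}$, for instance, the time is $\exp(O(\sqrt d\log d))$, while subsampling needs $\exp(d^{3/4})$ draws. The choice $\ell=d$ gives the rate \eqref{eq:rate} for all $\eps\leq1/c_0$.

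\section{Study of the threshold $d^{-1/2}$}
\label{sec:lower}

We now show that a faster estimator would solve a standard average-case problem faster than is believed possible. In this section, time counts operations on real numbers, and $C_1$ is a large absolute constant.

\begin{Definition}\label{def:psv}
Let $n=C_1D$, $0<\rho\leq1/2$ and $0\leq\eta\leq1/2$. In the planted sparse vector problem $PSV(\rho,\eta)$, one observes $y_1,\ldots,y_n\in\bR^D$ and tests between two hypotheses. Under $H_0$ the $y_i$'s are i.i.d. $\cN(0,I_D)$. Under $H_1$, a unit vector $v^*$ is drawn uniformly and the $y_i$'s are then i.i.d., standard Gaussian on $(v^*)^\perp$, with an independent component
\begin{equation*}
\inr{y_i,v^*}\sim(1-\rho)\cN(0,\eta^2)+\rho\cN(0,\sigma^2),\qquad\mbox{where }(1-\rho)\eta^2+\rho\sigma^2=1.
\end{equation*}
\end{Definition}

For $\eta=0$ this is the Bernoulli-Gaussian detection problem of Mao and Wein \cite{MW}. The map $y_i\to\sqrt{1-\eta^2}\,y_i+\eta g_i$, with fresh standard Gaussian vectors $g_i$, turns $PSV(\rho,0)$ into $PSV(\rho,\eta)$. So a test for the noisy problem also solves the noiseless one.

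\begin{Conjecture}\label{conj}
For $0<\gamma'<\gamma<1/2$, no test running in time $\exp(d^{2\gamma'})$ solves $PSV(d^{-1/2+\gamma},0)$ with error probabilities that tend to zero.
\end{Conjecture}

Hardness for polynomial time is conjectured in \cite{MW}, and the exponent is the one predicted by the low-degree method; see also \cite{RIP}. This method is evidence and not proof, and it is known to fail on some other problems \cite{JV}. The next bound is a version of the one in \cite{MW}, with the constants that match Theorem~\ref{thm:main}.

\begin{Proposition}\label{prop:lowdeg}
In $PSV(\rho,\eta)$, every polynomial $f$ of degree at most $\rho^2D/(800C_1)$ satisfies $(\bE_{H_1}f)^2\leq\frac32\bE_{H_0}f^2$.
\end{Proposition}

Let $\cP_d$ be the class of distributions on $\bR^d$ that have an invertible covariance matrix $\Sigma$ and satisfy
\begin{equation}\label{eq:class}
\bP\Big[|\inr{X,v}-b|\leq10^{-4}\norm{\Sigma^{1/2}v}_2\Big]\leq\frac1{10}\qquad\mbox{for all }v\neq0\mbox{ and }b\in\bR.
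\end{equation}
For i.i.d. inliers from this class, Assumption~\ref{ass:sb} holds with an absolute constant $\kappa$. The quartile condition of \cite{DL} also holds, for $K=N$ and with absolute constants: two quantiles whose levels differ by $1/8$ are separated by \eqref{eq:class}, and Chebyshev's inequality bounds them from above. So the Stahel-Donoho median has a bounded error on $\cP_d$ under a constant fraction of outliers.

\begin{Theorem}\label{thm:lower}
There is an absolute constant $c_2>0$ such that the following holds for all large $d$. Let $N\geq d$, $d^{-1/2}\leq\rho\leq c_2$ and $1\leq r\leq2^d$. Let $\hat\mu$ be any estimator, possibly randomized. Assume that $\norm{\Sigma^{-1/2}(\hat\mu-\mu)}_2\leq r$ for $N$ i.i.d. inliers from any distribution in $\cP_d$, in one of the following two senses:
\begin{itemize}
\item[(a)] with probability at least $1-d^{-3}$, against every adversary with $|\cO|\leq24\rho N$;
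\item[(b)] with probability at least $1-\exp(-100\rho N\log(rd))$, without any adversary.
\end{itemize}
Then there is a test for $PSV(\rho,1/(rd^2))$ with error probabilities $O(1/d)$. It makes $O(d\log(rd))$ calls to $\hat\mu$, and each call requires one eigenvector computation and a number of other operations that is polynomial in $N$.
\end{Theorem}

The estimator is not assumed to be equivariant. The hard distributions are supported on $O(d)$ points, which is why more data do not help. For polynomial $r$ the noise level $\eta$ is only polynomially small, so the reduction does not rely on exact zeros. Theorems~\ref{thm:main} and~\ref{thm:lower} together give the following picture.

\begin{Corollary}\label{cor}
Let $N$ be polynomial in $d$, with $N\geq Cd$, and let the inliers be i.i.d. from a distribution in $\cP_d$. Fix $\gamma\in(0,1/2)$ and set $m=Nd^{-1/2+\gamma}$.
\begin{itemize}
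\item[1.] A bounded error is achieved against $m$ outliers, with probability at least $1-e^{-m}$, in time $\exp(O(d^{2\gamma}\log d))$. If instead $m\leq N/(C\sqrt d)$, it is achieved in polynomial time.
\item[2.] Under Conjecture~\ref{conj}, for any $\gamma'<\gamma$, no estimator running in time $\exp(d^{2\gamma'})$ has an error of at most $2^d$ against $m$ outliers with probability $1-d^{-3}$. Nor does any such estimator have an error polynomial in $d$ with probability $1-e^{-m}$ when there is no adversary.
\end{itemize}
\end{Corollary}

\section{Conclusion}
\label{sec:conclusion}

Under two moments and a small-ball condition, the error bound of the Stahel-Donoho median of means can be reached by convex programming. The cost is polynomial up to a fraction $d^{-1/2}$ of corrupted blocks and about $\exp(\eps^2d)$ beyond. Under the planted sparse vector conjecture this is essentially the least possible cost, and high confidence is as expensive as adversarial corruption.

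Several questions remain. a) For $\max(\sqrt K,K/d)\ll|\cO|+u\lesssim K/\sqrt d$, the last term in Theorem~\ref{thm:poly} exceeds the rate \eqref{eq:rate}. We do not know whether it can be removed in polynomial time, since Theorem~\ref{thm:lower} only concerns the point where the error stops being bounded. b) We use two moments. The results of \cite{DL} for distributions without a mean, and the improved contamination term under regularity at the median, are not covered. c) Our constants are far too large for applications. It would be useful to have a data-driven choice of $\tau$ and a fast solver for \eqref{eq:LP1}.

\section{Proofs}
\label{sec:proofs}

We first check the two facts stated after Assumption~\ref{ass:sb}. Let $\xi$ be a standardized projection of a block mean. The quartile condition of \cite{DL}, with its constant $\varphi_l$, provides $a,a'$ such that $a-a'\geq2\varphi_l$, $\bP[\xi\geq a]\geq1/4$ and $\bP[\xi\leq a']\geq1/4$. Hence $\bE|\xi|\geq(a_++(-a')_+)/4\geq\varphi_l/2$. Next, for independent centered $\xi_1,\ldots,\xi_n$, symmetrization and Khintchine's inequality give $\bE|\sum_i\xi_i|\geq\frac13\bE(\sum_i\xi_i^2)^{1/2}\geq\frac1{3\sqrt n}\sum_i\bE|\xi_i|$.

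The feasible sets of \eqref{eq:LP} and \eqref{eq:SDP} do not change when an invertible linear map is applied to the $Z_k$'s, and our arguments are valid for any choice of solutions. In Sections~\ref{sec:lemmas} to~\ref{sec:proofmain} we may therefore take
\begin{equation*}
Z_k=\big(1,\sqrt{N/K}\,\Sigma^{-1/2}(\bar X_k-\mu)\big).
\end{equation*}
Let $Y_k$ be the same vector built from the uncorrupted data. The $Y_k$'s are independent and $\bE Y_kY_k^\top=I_D$. For $\theta=(\theta_0,v)$, the quantity $\bE|\inr{Y_k,\theta}|$ is at least $|\theta_0|$ and at least $\kappa\norm v_2-|\theta_0|$. Adding twice the first bound to the second gives
\begin{equation}\label{eq:sb}
\bE|\inr{Y_k,\theta}|\geq\kappa\norm\theta_2/3.
\end{equation}
From now on $\theta$ is a unit vector of $\bR^D$ and $\xi_k=\inr{Y_k,\theta}$. We set
\begin{equation*}
m=|\cO|+u,\qquad\eps=m/K,\qquad\delta=\sqrt{(D+m)/K}.
\end{equation*}
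By taking $c_0$ large, we may assume that $\delta$ and $\eps\sqrt{D/\ell}$ are smaller than any given function of $\kappa$.

We use three classical tools. First, if $\psi$ is $L$-Lipschitz with $\psi(0)=0$ and $J\subset[K]$, then symmetrization and contraction \cite[Theorem~4.12]{LT} give
\begin{equation}\label{eq:contraction}
\bE\sup_\theta\Big|\sum_{k\in J}\big(\psi(\xi_k)-\bE\psi(\xi_k)\big)\Big|\leq4L\sqrt{|J|D}.
\end{equation}
Second, if moreover $L=1$ and $|\psi|\leq b$, then Talagrand's inequality for independent variables \cite[Theorem~4]{Massart} shows that with probability at least $1-e^{-3u}$,
\begin{equation}\label{eq:massart}
\sup_\theta\Big|\frac1K\sum_{k=1}^K\big(\psi(\xi_k)-\bE\psi(\xi_k)\big)\Big|\leq C\Big(\sqrt{\frac{D+u}K}+\frac{bu}K\Big).
\end{equation}
Third, we use Talagrand's control by two points \cite[Theorem~3.1.1]{Talagrand}. If $A$ has probability at least $1/2$ in a product probability space, then
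\begin{equation}\label{eq:twopoints}
\bP\Big[\min_{y,y'\in A}\big|\{k:Y_k\notin\{y_k,y_k'\}\}\big|\geq t\Big]\leq4\cdot2^{-t}.
\end{equation}

\subsection{Two lemmas}
\label{sec:lemmas}

The first lemma contains all the probability that we need. It is important that it discards only $O(m)$ blocks, since we cannot afford to treat $d$ blocks as outliers.

\begin{Lemma}\label{lem:event}
With probability at least $1-e^{-u}$, there is a partition $[K]=\cK\sqcup\cB$ with $|\cB|\leq6m$ and $Z_k=Y_k$ on $\cK$, such that for all unit $\theta$:
\begin{itemize}
\item[(i)] $K^{-1}\sum_{k=1}^K\min(|\xi_k|,12/\kappa)\geq\kappa/6$;
\item[(ii)] $|K^{-1}\sum_{k=1}^K\psi_\delta(\xi_k)-\theta_0|\leq C\delta$, where $\psi_\delta$ is the projection onto $[-1/\delta,1/\delta]$;
\item[(iii)] $K^{-1}\sum_{k\in\cK}(|\xi_k|-1/\delta)_+\leq80\delta$;
\item[(iv)] $K^{-1}\sum_{k\in\cK}\min(\xi_k^2,s^2)\leq16(1+8s\sqrt{D/K})$ for $s=\sqrt{K/D}$ and for $s=\sqrt{D/\ell}$;
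\item[(v)] $\sum_{j=1}^qL_j\leq80K$, where $L_j=\sup_\theta\sum_{k\in G_j\cap\cK}|\xi_k|$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $\bE\xi_k^2=1$, we have $\bE(|\xi_k|-t)_+\leq1/t$ for all $t>0$. With \eqref{eq:sb} this gives $\bE\min(|\xi_k|,12/\kappa)\geq\kappa/4$. It also gives $|\bE\psi_\delta(\xi_k)-\theta_0|\leq\delta$. Two applications of \eqref{eq:massart} then yield (i) and (ii), because $\delta$ is small and $u/(\delta K)\leq\delta$.

For $J\subset[K]$, let $F_1(J),\ldots,F_4(J)$ be the suprema over $\theta$ of the left-hand sides of (iii), of (iv) for each of the two values of $s$, and of (v), with $J$ in place of $\cK$. By \eqref{eq:contraction}, the expectations of $F_1([K]),\ldots,F_4([K])$ are at most $E_1,\ldots,E_4$, where these numbers are $5\delta$, the two values of $1+8s\sqrt{D/K}$, and $5K$. For the last one we used $|G_j|+4\sqrt{|G_j|D}\leq5|G_j|$.

The function $F(J)=\sum_iF_i(J)/E_i$ is nondecreasing and subadditive in $J$, and it depends only on the $Y_k$'s with $k\in J$. By Markov's inequality, the set $A=\{F([K])\leq8\}$ has probability at least $1/2$. By \eqref{eq:twopoints}, with probability at least $1-4\cdot2^{-6u}$ there is a partition $[K]=J\sqcup J'\sqcup U$ with $|U|\leq6u$, such that $(Y_k)$ agrees with a point of $A$ on $J$ and with a point of $A$ on $J'$. Hence $F(J\cup J')\leq16$. Let $\cB$ be the union of $U$ and of the indices of the blocks that meet $\cO$. Then (iii), (iv) and (v) hold. The total failure probability is at most $2e^{-3u}+4\cdot2^{-6u}\leq e^{-u}$.
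\end{proof}

The second lemma is deterministic. It combines minimax duality with Gaussian rounding, in the manner of \cite{DL22,DKP}.

\begin{Lemma}\label{lem:weights}
Let $y_1,\ldots,y_n\in\bR^D$, $s>0$ and $Q=\sup_\theta\sum_i\min(\inr{y_i,\theta}^2,s^2)$. There is $p\in[0,1]^n$ such that
\begin{equation*}
\Big\|\sum_ip_iy_iy_i^\top\Big\|_{op}+s^2\sum_i(1-p_i)\leq4Q.
\end{equation*}
\end{Lemma}

\begin{proof}
By the minimax theorem, the minimum over $p$ of the left-hand side equals the maximum of $\sum_i\min(y_i^\top My_i,s^2)$ over the matrices $M\succeq0$ of trace one. Fix such an $M$ and let $g\sim\cN(0,M)$. A standard Gaussian variable $g_0$ satisfies $\bE\min(g_0^2,1)\geq1/2$, so that
\begin{equation*}
\frac12\sum_i\min(y_i^\top My_i,s^2)\leq\bE\sum_i\min(\inr{y_i,g}^2,s^2)\leq Q\,\bE\max(1,\norm g_2^2)\leq2Q.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition~\ref{prop:iso}: isomorphic property of $h_{\hat w}$}

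We work on the event of Lemma~\ref{lem:event}. Let $\beta=\kappa^2/144$. We may assume that $|\cB|\leq\beta K/4$. If $w\in[0,1]^K$ satisfies $\sum_k(1-w_k)\leq3\beta K/4$, then by (i),
\begin{equation}\label{eq:low}
h_w(\theta)\geq\frac1K\sum_{k\in\cK}w_k\min(|\xi_k|,12/\kappa)\geq\frac\kappa6-\frac{12\beta}\kappa=\frac\kappa{12}.
\end{equation}

\paragraph{A feasible point.} Let $s=640/\beta$. We define weights $w^0$ that vanish on $\cB$ and on every group with $L_j>sD$. Such a group has at most $2D\leq2L_j/s$ elements. For any other group, we take the weights of Lemma~\ref{lem:weights} for the vectors $(Y_k)_{k\in G_j\cap\cK}$. Here $Q\leq sL_j$, since $\min(x^2,s^2)\leq s|x|$. In both cases,
\begin{equation*}
\sum_{k\in G_j\cap\cK}(1-w_k^0)\leq\frac{4L_j}s\qquad\mbox{and}\qquad\Big\|\sum_{k\in G_j}w_k^0Z_kZ_k^\top\Big\|_{op}\leq4s^2D.
\end{equation*}
By (v), $\sum_k(1-w^0_k)\leq320K/s+|\cB|\leq3\beta K/4$, so \eqref{eq:low} applies to $w^0$. If $a\in\cA_\ell$ is supported in $G_j$, the Cauchy-Schwarz inequality gives
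\begin{equation*}
\sum_ka_kw_k^0\inr{Z_k,\theta}\leq\norm a_2\Big(\sum_{k\in G_j}w_k^0\inr{Z_k,\theta}^2\Big)^{1/2}\leq4s\sqrt{\ell D}\leq\frac{48s}\kappa\sqrt{\ell D}\,h_{w^0}(\theta).
\end{equation*}
As $48s/\kappa\leq R$ and $h_{w^0}$ is the support function of $\cZ(w^0)$, the point $w^0$ is feasible for \eqref{eq:LP}. Hence $\sum_k(1-\hat w_k)\leq3\beta K/4\leq K/2$, and \eqref{eq:low} gives $h_{\hat w}(\theta)\geq\kappa/12$.

\paragraph{Small sets carry little mass.} Fix $\theta$, and write $x_k=\hat w_k\inr{Z_k,\theta}$ and $h=h_{\hat w}(\theta)$. We claim that for every subset $T$ of a group with $|T|\leq\ell$,
\begin{equation}\label{eq:sparse}
\Big(\sum_{k\in T}x_k^2\Big)^{1/2}\leq2R\sqrt D\,h.
\end{equation}
Let $x_T$ be the restriction of $x$ to $T$, which we may assume is nonzero, and let $y=2\sqrt\ell\,x_T/\norm{x_T}_2$. Rounding each coordinate of $y$ toward zero gives a vector $a\in\cA_\ell$ with $\inr{a,y}\geq\norm y_2^2-\norm y_1\geq2\ell$. Therefore $\sqrt\ell\norm{x_T}_2\leq\inr{a,x}\leq\tau_\ell h\leq2R\sqrt{\ell D}\,h$, which proves \eqref{eq:sparse}.

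\paragraph{The upper bound.} Let $b_j=|\cB\cap G_j|$. Cut $\cB\cap G_j$ into $\lfloor b_j/\ell\rfloor$ sets of size $\ell$ and one smaller set. By \eqref{eq:sparse} and the Cauchy-Schwarz inequality, $\sum_{k\in\cB\cap G_j}|x_k|\leq2R\sqrt D\,h\,(b_j/\sqrt\ell+\sqrt{b_j})$. Since $\sum_j\sqrt{b_j}\leq\sqrt{|\cB|K/D}$,
\begin{equation*}
\frac1K\sum_{k\in\cB}|x_k|\leq2R\,h\Big(6\eps\sqrt{\frac D\ell}+\sqrt{6\eps}\Big)\leq\frac h2.
\end{equation*}
By (v), the blocks in $\cK$ contribute at most $80$ to $h$. Hence $h\leq160$.

We have shown that $\kappa/12\leq h_{\hat w}(\theta)\leq160$ for all unit $\theta$. In the original coordinates this is the first pair of inequalities of the proposition. It also says that $\cZ(\hat w)$ lies between the Euclidean balls of radii $\kappa/12$ and $160$, which gives the second pair. \qed

\subsection{Proof of Theorems~\ref{thm:poly} and~\ref{thm:main}}
\label{sec:proofmain}

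We stay on the same event and keep the same notation.

\paragraph{Bounds on $\hat S$.} By Jensen's inequality, $\theta^\top\hat S\theta=K^{-1}\sum_kx_k^2\geq h^2\geq\kappa^2/144$. For the upper bound let $M=320R$. By \eqref{eq:sparse}, the $\ell$ largest values of $x_k^2$ in a group have a sum of at most $M^2D$. All other values in the group are then at most $M^2D/\ell$. On $\cK$ we also have $x_k^2\leq\xi_k^2$. So
\begin{equation*}
\theta^\top\hat S\theta\leq M^2\Big(\frac{qD}K+\frac1K\sum_{k\in\cK}\min(\xi_k^2,D/\ell)+\frac{|\cB|D}{K\ell}\Big),
\end{equation*}
and (iv) gives
\begin{equation}\label{eq:S}
\|\hat S\|_{op}\leq C_\kappa\Big(1+\frac D{\sqrt{K\ell}}+\frac{\eps D}\ell\Big).
\end{equation}

\paragraph{The second program removes little weight.} Apply Lemma~\ref{lem:weights} to $(Y_k)_{k\in\cK}$ with $s=\sqrt{K/D}$. By (iv), $Q\leq144K$. We obtain weights $p^0$, set to zero on $\cB$, such that $\sum_{k\in\cK}(1-p^0_k)\leq576D$ and
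\begin{equation*}
\frac1K\sum_kp_k^0Z_kZ_k^\top\preceq576\,I_D\preceq R\hat S.
\end{equation*}
Thus $p^0$ is feasible for \eqref{eq:SDP} and $\sum_k(1-\hat p_k)\leq576D+|\cB|+1\leq C\delta^2K$. In particular $\sum_k\hat p_k\geq K/2$.

\paragraph{The error.} Let $\theta=(0,v)$ with $\norm v_2=1$. By (ii) and (iii),
\begin{equation*}
\Big|\frac1K\sum_{k\in\cK}\hat p_k\xi_k\Big|\leq\Big|\frac1K\sum_{k=1}^K\psi_\delta(\xi_k)\Big|+\frac{|\cB|+\sum_k(1-\hat p_k)}{\delta K}+\frac1K\sum_{k\in\cK}(|\xi_k|-1/\delta)_+\leq C\delta.
\end{equation*}
For the other blocks, the Cauchy-Schwarz inequality, the constraint in \eqref{eq:SDP} and \eqref{eq:S} give
\begin{equation*}
\Big|\frac1K\sum_{k\in\cB}\hat p_k\inr{Z_k,\theta}\Big|\leq\Big(6\eps R\|\hat S\|_{op}\Big)^{1/2}\leq C_\kappa\Big(\sqrt\eps+\sqrt{\frac DK}+\eps\sqrt{\frac D\ell}\Big).
\end{equation*}
In the last step we used that $\eps D/\sqrt{K\ell}$ is the product of $\sqrt{D/K}$ and $\eps\sqrt{D/\ell}$. Adding the two bounds, dividing by $K^{-1}\sum_k\hat p_k\geq1/2$ and taking the supremum over $v$, we get
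\begin{equation*}
\sqrt{\frac NK}\norm{\Sigma^{-1/2}(\hat\mu_{K,\ell}-\mu)}_2\leq C_\kappa\Big(\sqrt{\frac{D+m}K}+\frac mK\sqrt{\frac D\ell}\Big).
\end{equation*}
This proves Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:poly}. \qed

\subsection{Proof of the lower bounds}

\paragraph{Proof of Theorem~\ref{thm:lower}.} Under $H_1$ most of the $y_i$'s lie close to the hyperplane $(v^*)^\perp$, and a robust estimator must return a point close to it. It could always return the same point, which would be useless. We prevent this by projecting the data radially onto an affine hyperplane of our choice.

Let $\eta=1/(rd^2)$ and $\Gamma=I_D-(1-\eta)v^*v^{*\top}$. We represent the data by i.i.d. standard Gaussian vectors $z_i$. Under $H_0$, $y_i=z_i$. Under $H_1$ there is an independent set $\cS$, which contains each index with probability $\rho$, such that $y_i=\Gamma z_i$ for $i\notin\cS$ and $y_i=z_i+(\sigma-1)\inr{z_i,v^*}v^*$ for $i\in\cS$. If $C_1$ is large and $c_2$ is small, the following hold with probability at least $1-C\exp(-\sqrt d/C)$, for all unit vectors $\omega$:
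\begin{itemize}
\item[(G1)] under $H_1$, $|\cS|\leq2\rho n\leq10^{-3}n$ and $n/2\leq\sum_{i\in\cS}\inr{y_i,v^*}^2\leq2n$;
\item[(G2)] $\sum_{i=1}^n\inr{z_i,\omega}^2\leq4n$, and $\sum_{i\in T}\inr{z_i,\omega}^2\leq n/100$ whenever $|T|\leq2\rho n$;
\item[(G3)] for every interval, the proportion of the $\inr{z_i,\omega}$ that fall in it is within $10^{-3}$ of its standard Gaussian measure.
\end{itemize}
Indeed, (G1) follows from binomial and chi-square tail bounds. For (G2), a standard Gaussian $k\times D$ matrix has norm at most $\sqrt k+\sqrt D+t$ with probability at least $1-e^{-t^2/2}$, and we take a union bound over the sets $T$. Property (G3) is the Vapnik-Chervonenkis inequality for slabs. We condition on data that satisfy these properties.

Call a unit vector $g$ \emph{concentrated} if the $\lfloor2\rho n\rfloor$ largest values of $\inr{y_i,g}^2$ have a sum larger than $n/100$. Under $H_0$ no vector is concentrated, by (G2). Under $H_1$ every $g$ with $|\inr{g,v^*}|\geq1/2$ is concentrated, because
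\begin{equation*}
\Big(\sum_{i\in\cS}\inr{y_i,g}^2\Big)^{1/2}\geq\frac12\sqrt{\frac n2}-\frac{\sqrt n}{10}>\frac{\sqrt n}{10}.
\end{equation*}

\emph{The test.} Start with $M_0=I_D$ and let $t^*=\lceil20d\log(rd)\rceil$, so that $t^*\leq21d^2$. For $t=0,\ldots,t^*-1$, let $g$ be a unit eigenvector of $M_t$ for its smallest eigenvalue. If $g$ is concentrated, stop and answer $H_1$. Otherwise let
\begin{equation*}
J_g=\{i:1\leq|\inr{y_i,g}|\leq2\},\qquad x_i=y_i/\inr{y_i,g}\quad(i\in J_g).
\end{equation*}
The $x_i$'s lie in the hyperplane $E_g=\{x:\inr{x,g}=1\}$, which we identify with $\bR^d$. Draw $N$ independent points from the uniform distribution $Q_g$ on $(x_i)_{i\in J_g}$, run $\hat\mu$ on them to obtain $\hat x_t\in E_g$, and set $M_{t+1}=M_t+\hat x_t\hat x_t^\top$. If the loop ends, or if some $J_g$ is empty, answer $H_0$. Under $H_0$ this test is always right, so from now on we work under $H_1$.

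\emph{The distribution $Q_g$ is close to $\cP_d$.} Suppose that $g$ is not concentrated. Then $|\inr{g,v^*}|<1/2$ and $\sqrt3/2\leq\norm{\Gamma g}_2\leq1$. A standard Gaussian variable has absolute value in $[2/\sqrt3,2]$ with probability at least $1/5$. So (G1) and (G3) give $|J_g\setminus\cS|\geq n/6$.

Let $P_g$ give to $x_i$ a mass proportional to $1$ for $i\in J_g\setminus\cS$ and to $\eta^2$ for $i\in J_g\cap\cS$. Let $X\sim P_g$ and $\theta\in\bR^D\setminus\{0\}$. By (G1) and (G2), $\sum_{i\in\cS}\inr{y_i,\theta}^2\leq3n\norm\theta_2^2$. Moreover $\eta\norm\theta_2\leq\norm{\Gamma\theta}_2$. Hence
\begin{equation}\label{eq:second}
\bE\inr{X,\theta}^2\leq\frac6n\Big(\sum_{i\notin\cS}\inr{z_i,\Gamma\theta}^2+\eta^2\sum_{i\in\cS}\inr{y_i,\theta}^2\Big)\leq49\norm{\Gamma\theta}_2^2.
\end{equation}
For $i\in J_g\setminus\cS$ we have $|\inr{x_i,\theta}|\geq|\inr{z_i,\Gamma\theta}|/2$. By (G1) and (G3),
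\begin{equation}\label{eq:anti}
\bP\big[|\inr{X,\theta}|\leq\norm{\Gamma\theta}_2/200\big]\leq6\,(0.008+0.001+0.001)\leq1/10.
\end{equation}
Every nonconstant linear marginal of $X$ can be written $\inr{X,\theta}$ with $\theta\perp g$, and then $\inr{X,\theta}-b=\inr{X,\theta-bg}$. By \eqref{eq:second}, its standard deviation is at most $7\norm{\Gamma(\theta-bg)}_2$ for every $b$. Applying \eqref{eq:anti} to $\theta-bg$ shows that this marginal is nondegenerate and satisfies \eqref{eq:class}. So $P_g\in\cP_d$.

\emph{Each call succeeds.} Since $|\cS|/|J_g|\leq12\rho$, we can write $Q_g=\pi P_g+(1-\pi)P'$ for some distribution $P'$ and some $\pi\geq1-12\rho$. A binomial variable with mean at most $12\rho N$ exceeds $24\rho N$ with probability at most $e^{-4\rho N}$. In case (a), outside an event of this probability, the sample is an admissible corruption of a sample from $P_g$. In case (b), outside an event of this probability, at most $24\rho N$ draws fall in $\cS$. The likelihood ratio of $Q_g^{\otimes N}$ to $P_g^{\otimes N}$ is then at most $\eta^{-48\rho N}\leq\exp(96\rho N\log(rd))$.

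In both cases, conditionally on the past, $\hat x_t$ is within Mahalanobis distance $r$ of the mean of $P_g$ with probability at least $1-d^{-3}-2e^{-4\rho N}$. Since $\rho N\geq\sqrt d$, all calls succeed with probability $1-O(1/d)$. For a successful call, \eqref{eq:second} gives $|\inr{\hat x_t,\theta}|\leq7(1+r)\norm{\Gamma\theta}_2$ for all $\theta$. In particular,
\begin{equation*}
\norm{\hat x_t}_2\leq14r,\qquad|\inr{\hat x_t,v^*}|\leq14/d^2,\qquad\inr{\hat x_t,g}=1.
\end{equation*}

\emph{The loop stops.} Suppose that all calls succeed and that no concentrated vector is found. At every step, $g^\top M_tg\leq v^{*\top}M_tv^*\leq1+196t^*/d^4\leq2$. Therefore
\begin{equation*}
\frac{\det M_{t+1}}{\det M_t}=1+\hat x_t^\top M_t^{-1}\hat x_t\geq1+\frac{\inr{\hat x_t,g}^2}{g^\top M_tg}\geq\frac32.
\end{equation*}
It follows that $(3/2)^{t^*}\leq\det M_{t^*}\leq(1+196t^*r^2)^D\leq(rd)^{4D}$, which contradicts the choice of $t^*$. So the test answers $H_1$ with probability $1-O(1/d)$. \qed

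\paragraph{Proof of Corollary~\ref{cor}.} The first item is Theorem~\ref{thm:main} with $K=N$, and with $\ell$ of order $d^{2\gamma}$ or $\ell=1$. For the second item we may assume $\gamma'>0$. Choose $\gamma''\in(\gamma',\gamma)$ and $\rho=d^{-1/2+\gamma''}$. For large $d$ we have $24\rho N\leq m$, and also $100\rho N\log(rd)\leq m$ when $r$ is polynomial in $d$. After adding noise, Theorem~\ref{thm:lower} solves $PSV(\rho,0)$ in time $d^{O(1)}\exp(d^{2\gamma'})$. This contradicts Conjecture~\ref{conj}. \qed

\paragraph{Proof of Proposition~\ref{prop:lowdeg}.} Let $\Delta$ be the degree and let $a_j$ be the expectation under $H_1$ of the $j$-th normalized Hermite polynomial at $\inr{y_1,v^*}$. Expanding in the Hermite basis gives the following formula of \cite{MW}, where $v^*$ and $v'$ are independent and uniform on the sphere:
\begin{equation*}
\sup_f\frac{(\bE_{H_1}f)^2}{\bE_{H_0}f^2}=\sum_{t=0}^\Delta\bE\inr{v^*,v'}^t\sum_{\alpha\in\mathbb N^n,\,|\alpha|=t}\ \prod_{i=1}^na_{\alpha_i}^2.
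\end{equation*}
Here $a_0=1$, $a_2=0$ and $a_j=0$ for odd $j$. For $j\geq2$,
\begin{equation*}
|a_{2j}|=\frac{\sqrt{(2j)!}}{2^jj!}\big|(1-\rho)(\eta^2-1)^j+\rho(\sigma^2-1)^j\big|\leq2\rho^{1-j}.
\end{equation*}
Only $t=0$ and $t=2k$ with $k\geq2$ contribute, and $\bE\inr{v^*,v'}^{2k}\leq(2k/D)^k$. A contributing $\alpha$ has $s\leq k/2$ nonzero entries. For each $s$ there are at most $\binom ns2^k$ such vectors, and each has weight at most $4^s\rho^{2s-2k}$. Since $4n\rho^2\geq k/2$, the term of index $2k$ is at most
\begin{equation*}
\Big(\frac{4k}{D\rho^2}\Big)^k\sum_{s\leq k/2}\frac{(4n\rho^2)^s}{s!}\leq\Big(\frac{4k}{D\rho^2}\Big)^k\Big(\frac{8en\rho^2}k\Big)^{k/2}=\Big(\frac{128\,e\,C_1k}{D\rho^2}\Big)^{k/2}\leq2^{-k}.
\end{equation*}
The total is at most $1+\sum_{k\geq2}2^{-k}=3/2$. \qed

\end{document}
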